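# Algebraic and ballistic decay of the classical Loschmidt echo under generic perturbations of integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the classical fidelity of an integrable system with $n$ degrees of freedom decays as $t^{-n}$ and when it decays ballistically. The known criterion refers to a single torus. We prove that, for an ensemble of tori and a generic analytic perturbation, the dense resonances change the answer. For autonomous flows the border is set by *energy conservation alone*, through an explicit inequality with no small denominators. For symplectic maps there is *no border*: an algebraic tail is always present. The proofs rest on a scaling limit of the fidelity, which we establish uniformly in time. In the rectangular billiard, an arbitrarily small generic term moves the critical parameter from 0.232 to 0.464.

## I. Introduction

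The fidelity, or Loschmidt echo, measures how well a state is recovered when its evolution is reversed with a slightly different Hamiltonian [1]. For integrable motion it depends strongly on the state and on the perturbation. In quantum systems one finds Gaussian decay [2], power laws [3,4] and freezing [5], and there are rigorous results for flat tori [6]. The classical fidelity was studied in Refs. [2,7], and its theory for integrable systems is due to Benenti, Casati and Veble [8]. They argued that the decay is $\propto t^{-n}$ if the deformation of a torus can compensate the shift of its frequencies, and ballistic otherwise. Their criterion is the one reported in the review [9, Sec. 6.3], and we know of no later refinement or proof. Rigorous work on classical ensembles [10,11] treats relaxation under a single dynamics, not the overlap of two evolutions.

The criterion of Ref. [8] is stated for one torus. A phase space density covers a continuum of tori, among which resonances are dense, and near a resonance the deformation is arbitrarily large. In the two integrable models of Ref. [8] the perturbation is a trigonometric polynomial and the packet avoids its resonances. For a generic perturbation no packet can avoid them.

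Here we find the border for the ensemble. For a generic perturbation $\epsilon V$ of a flow with frequencies $\Omega(I)$, the algebraic tail is present as soon as some torus of the packet satisfies

$$\min_\theta V<\bar V-\Omega\cdot\Big(\frac{\partial\Omega}{\partial I}\Big)^{-1}\frac{\partial \bar V}{\partial I}<\max_\theta V,\tag{1}$$

where $\bar V$ is the angular average. If the middle term lies outside $[\min V,\max V]$ on all tori of the packet, the decay is ballistic. For generic perturbations of maps the tail is always present. The lower bound of order $t^{-n}$ holds throughout the algebraic region. We also prove the exact $t^{-n}$ asymptotics for almost every value of a uniform frequency detuning.

Our genericity condition is a variant of the one in Poincaré's theorem on the absence of analytic integrals [12]. Averaging [12] and phase mixing [10] are standard tools. The new step is a construction, near multiple resonances, which shows that energy conservation is the only obstruction to an echo.

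The paper is organized as follows. Section II contains the theory, and Section III applies it to explicit models. Section IV gives our conclusions. Appendix A extends the scaling limit to all times.

## II. Theory

Let $H_0(I)$ and $V(I,\theta)$ be real analytic on $D\times\mathbb T^n$, where $D\subset\mathbb R^n$ is open and connected and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Put $\Omega=\nabla H_0$ and assume that the symmetric matrix $A=\partial\Omega/\partial I$ is invertible. We treat together the *flow* of $H_0+\epsilon V$ and the symplectic *map*

$$I'=I-\epsilon\,\partial_\theta V(I',\theta),\qquad \theta'=\theta+\Omega(I')+\epsilon\,\partial_IV(I',\theta).\tag{2}$$

Both evolutions are written $\Phi^t_\epsilon$, with $t$ rounded to an integer for maps. We assume that they are defined for all times on some phase space and preserve its volume. For a real density $\rho_0$ with compact support in $D\times\mathbb T^n$ and $\int\rho_0^2=1$, the fidelity is

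$$f_\epsilon(t)=\int dz\;\rho_0(\Phi_0^{-t}z)\,\rho_0(\Phi_\epsilon^{-t}z).\tag{3}$$

Write $V=\bar V(I)+\sum_{k\ne0}V_k(I)e^{ik\cdot\theta}$, and let $\|V_k\|$ be the supremum of $|V_k|$ on a fixed compact neighborhood of the actions involved. Analyticity gives $\|V_k\|\le Ce^{-\sigma|k|}$ with $\sigma>0$. The letters $C$ and $c$ denote positive constants. The small denominators are

$$\Delta_k=ik\cdot\Omega\ \ \text{(flows)},\qquad \Delta_k=e^{ik\cdot\Omega}-1\ \ \text{(maps)}.$$

Almost every $I$ is Diophantine, meaning that $|\Delta_k(I)|\ge\gamma|k|^{-n-1}$ for some $\gamma>0$ and all $k\neq0$. For such $I$ the functions

$$g(I,\phi)=\sum_{k\neq0}\frac{ik\,V_k(I)}{\Delta_k(I)}e^{ik\cdot\phi},\qquad v(I,\phi)=\nabla\bar V(I)+A(I)\,g(I,\phi)\tag{4}$$

are analytic in $\phi$. The distribution of $g(I,\cdot)$ is the function $W_I$ of Ref. [8]. The condition given there for algebraic decay says that $I$ belongs to

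$$Z=\{I\ \text{Diophantine}:\ v(I,\phi)=0\ \text{for some }\phi\}.$$

**Drift of one orbit.** Fix a Diophantine $I$ and follow the perturbed orbit of $(I,\phi)$. Write its action as $I+\epsilon[P-g(I,\theta)]$, so that $P(0)=g(I,\phi)$. In this paragraph all functions are evaluated at the fixed $I$.

For flows, let $\mathcal D$ be the time derivative and put $g^+=g$. For maps, let $\mathcal D$ be the one-step increment and put $g^+(\theta)=g(\theta+\Omega)$. By Eq. (4), $\partial_\theta V$ equals $(\Omega\cdot\partial_\theta)g$ for flows and $g^+-g$ for maps. The terms of order one in $\mathcal DP$ therefore cancel, and for bounded $P$ a Taylor expansion gives

$$\mathcal D\theta=\Omega+\epsilon\,[A(P-g^+)+\partial_IV]+O(\epsilon^2),$$

$$\mathcal DP=\epsilon\,(\partial_\theta g^+)[A(P-g^+)+\partial_IV]-\epsilon\sum_r(P-g^+)_r\,\partial_\theta\partial_{I_r}V+O(\epsilon^2).$$

Since $g^+$ is a gradient, the matrix $\partial_\theta g^+$ is symmetric. Hence the terms of order $\epsilon$ are $\epsilon\,\partial_PQ$ and $-\epsilon\,\partial_\theta Q$, where

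$$Q(P,\theta)=\tfrac12(P-g^+)\cdot A(P-g^+)+(P-g^+)\cdot\partial_IV .$$

The angular mean of $\partial_PQ$ is $AP+\nabla\bar V$, and that of $\partial_\theta Q$ is zero.

Let $Y(P,\theta)$ be polynomial in $P$ and analytic in $\theta$, with zero angular mean. The function $y=\sum_kY_k(P)e^{ik\cdot\theta}/\Delta_k$ satisfies $\mathcal Dy=Y+O(\epsilon)$ along the orbit. So the time integral, or sum, of $Y$ is $O(1+\epsilon|t|)$ as long as $|P-P(0)|\le1$.

Taking $Y=\partial_\theta Q$ gives $P-P(0)=O(\epsilon)$ for $|\epsilon t|\le T$. For small $\epsilon$ the restriction on $P$ is thus never reached in this interval. Taking for $Y$ the oscillating part of $\partial_PQ$ then gives

$$\Phi^t_\epsilon(I,\phi)=\big(I,\ \phi+t\Omega(I)+\epsilon t\,v(I,\phi)\big)+O(\epsilon),\qquad|\epsilon t|\le T,\tag{5}$$

with a constant that depends on $I$ and $T$.

**Scaling limit.** Define the continuous function

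$$F(\tau)=\int dI\int\frac{d\phi}{(2\pi)^n}\int d\theta\;\rho_0(I,\theta)\,\rho_0\big(I,\theta-\tau v(I,\phi)\big).\tag{6}$$

This is the fidelity predicted by the kernel of Ref. [8]. We now show that it is the true limit.

Suppose first that $\rho_0$ is continuous, and take any sequence with $\epsilon\to0$ and $\epsilon t\to\tau<\infty$. By Eq. (5) and dominated convergence,

$$f_\epsilon(t)=\int dI\,d\phi\;\Psi\big(I,\phi,\phi-t\Omega(I)\big)+o(1),$$

where $\Psi(I,\phi,\theta)=\rho_0(I,\theta)\rho_0(I,\theta-\tau v(I,\phi))$. If $\tau=0$, the integral equals $F(0)$.

If $\tau>0$, then $t\to\infty$. The functions $\Psi(I,\phi,\cdot)$ are bounded and equicontinuous, so their Fejér sums converge uniformly in $(I,\phi,\theta)$. A harmonic $j\ne0$ contributes $\int\Psi_j(I,\phi)e^{ij\cdot(\phi-t\Omega)}dI\,d\phi$. This tends to zero by the Riemann–Lebesgue lemma, because $\Omega$ is a local diffeomorphism. The harmonic $j=0$ gives $F(\tau)$.

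Both (3) and (6) are quadratic forms of norm at most one on $L^2$, so the continuity of $\rho_0$ can be removed by approximation. Since the sequence was arbitrary,

$$\lim_{\epsilon\to0}\ \sup_{0\le\epsilon t\le T}|f_\epsilon(t)-F(\epsilon t)|=0\qquad\text{for every }T<\infty.\tag{7}$$

**Localized packets.** From now on we take

$$\rho_0(I,\theta)=b(I)\,\nu^{-n/2}\,h\big((\theta-\theta_0)/\nu\big),\qquad0<\nu\le1.\tag{8}$$

Here $b$ is bounded, positive on an open set $U$ with compact closure in $D$, and zero elsewhere. The profile $h\ge0$ vanishes outside the ball of radius $1/2$, and $\int b^2=\int h^2=1$.

The autocorrelation $S(y)=\int h(x)h(x-y)\,dx$ is continuous and vanishes for $|y|\ge1$. It satisfies $0\le S\le S(0)=1$ and $\int S=(\int h)^2$. Let $\Pr$ and $\langle\cdot\rangle$ refer to the probability measure $b^2\,dI\,d\phi/(2\pi)^n$. Then

$$F(\tau)=\sum_{m\in\mathbb Z^n}\Big\langle S\Big(\frac{\tau v-2\pi m}{\nu}\Big)\Big\rangle .\tag{9}$$

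The term $m=0$ is $G(\tau/\nu)$, where

$$G(s)=\langle S(sv)\rangle .$$

The other terms describe orbits that wind around the torus.

We need an estimate on small denominators. Suppose that random variables $X_k\ge0$ satisfy $\Pr(X_k>R)\le B|k|/R$ for all $R>0$. Then, for $K\ge0$,

$$\Pr\Big(\sum_{|k|>K}\|V_k\|X_k>R\Big)\le\frac{CB}{R}\,e^{-\sigma K/2}.\tag{10}$$

To prove this, choose weights $p_k\propto e^{-\sigma|k|/4}$ with sum one. The event requires $\|V_k\|X_k>p_kR$ for some $|k|>K$, and summing these probabilities gives (10).

The hypothesis holds for $X_k=|k|/|\Delta_k|$, with $B=C\sup b^2$. Indeed, for $R\geq 1$ the event $X_k>R$ confines $\Omega$ to $O(|k|)$ slabs of width $O(1/R)$. It follows that $\Pr(|v|>R)\le C/R$.

For a given $v$, at most one term of (9) is nonzero, and a term with $m\ne0$ requires $|v|>\pi/\tau$. Therefore, uniformly in $\nu$,

$$0\le F(\tau)-G(\tau/\nu)\le C\tau,\qquad\text{so}\qquad G(s)=\lim_{\nu\to0}\lim_{\epsilon\to0}f_\epsilon(s\nu/\epsilon).\tag{11}$$

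Thus $G$ describes the decay on the time scale $\nu/\epsilon$ studied in Ref. [8]. We call the decay *ballistic* if $G$ vanishes after a finite $s$. This happens whenever $|v|$ is bounded away from zero.

In the other direction,

$$Z\cap U\ \text{has positive measure}\quad\Longrightarrow\quad G(s)\ge c\,s^{-n}\ \text{ for }s\ge1.\tag{12}$$

To see this, choose $L\ge1$ so that $v(I,\cdot)$ is $L$-Lipschitz for all $I$ in a subset of $Z\cap U$ of positive measure. Choose $0<r\le1$ so that $S(y)\ge1/2$ for $|y|\le r$. On each of these tori, $S(sv)\ge1/2$ in a ball of radius $r/(Ls)$ around a zero of $v$. This gives (12).

For the exact asymptotics we add a uniform detuning, $V\to V+a\cdot I$ with $a\in\mathbb R^n$, which changes $v$ into $v+a$. Let $\mu$ be the distribution of $v$ at $a=0$, and let $w$ be the density of its absolutely continuous part. Lebesgue's differentiation theorem [13] states that, for almost every $y$, the total variation of $\mu-w(y)\,\mathrm{Leb}$ on the ball of radius $r$ around $y$ is $o(r^n)$. Since $G_a(s)=\int S(s(v+a))\,d\mu(v)$,

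$$\lim_{s\to\infty}s^nG_a(s)=w(-a)\Big(\int h\Big)^2<\infty\qquad\text{for almost every }a.\tag{13}$$

It remains to decide when $Z\cap U$ has positive measure.

**The energy constraint.** For flows, Eq. (4) gives $\Omega\cdot g=V-\bar V$. One component of $v$ is therefore free of small denominators:

$$\Omega\cdot A^{-1}v=E(I,\phi),\qquad E=V-\bar V+\Omega\cdot A^{-1}\nabla\bar V.\tag{14}$$

To first order, $\epsilon E$ is the difference between the perturbed energy of the point $(I,\phi)$ and that of the perturbed torus with frequency $\Omega(I)$. A zero of $v$ must be a zero of $E$, and condition (1) says that $E(I,\cdot)$ takes both signs. Maps have no such constraint.

**Resonances.** We now show that generically there is no other constraint. Call a torus $I_*$ *periodic* if its frequency $\Omega_*$ is a nonzero multiple of a nonzero integer vector (flows), or lies in $2\pi\mathbb Q^n$ (maps). Its resonance lattice $\Lambda=\{k\in\mathbb Z^n:\Delta_k(I_*)=0\}$ has rank $d=n-1$ for flows and $d=n$ for maps.

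Call a periodic torus *active* if every line through the origin that meets $\Lambda\setminus\{0\}$ contains some $k\in\Lambda\setminus\{0\}$ with $V_k(I_*)\ne0$. Our genericity condition is:

> (P) The active tori are dense in $U$.

For flows with $n=2$ this is the usual density of the Poincaré set [12]. The condition does not involve $\bar V$, so it is unaffected by the detuning.

To see that (P) is generic, let

$$V^\circ(\theta)=\prod_{j=1}^n\frac1{2-\cos\theta_j},$$

whose Fourier coefficients are all positive. For *any* $V$, the perturbation $V+\lambda V^\circ$ satisfies (P) for all but countably many $\lambda$. Indeed, fix a countable dense set of periodic tori. Each condition $V_k(I_*)+\lambda V^\circ_k\ne0$ then excludes at most one $\lambda$. If $V$ is a trigonometric polynomial in $\theta$, every $\lambda\ne0$ works.

Assume (P). For flows, assume also that (1) holds at some point of $U$. We prove in four steps that $Z\cap U$ has positive measure.

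*Step 1: choice of a periodic torus.* For maps, take any active $I_*\in U$.

For flows, condition (1) is open, so it holds at some $I_0\in U$ with rationally independent frequencies. Every orbit on that torus is dense. By compactness there is a $T$ such that both quantities

$$\min_\phi\ \max_{0\le t\le T}\ \big[\pm E(I,\phi+t\Omega(I))\big]$$

are positive at $I=I_0$. By continuity they are positive nearby, and we choose an active $I_*\in U$ in this neighborhood. Then $E(I_*,\cdot)$ takes both signs on every orbit of the torus $I_*$.

*Step 2: choice of angles.* We construct lattices $\Lambda=\Lambda_d\supset\dots\supset\Lambda_0=\{0\}$, where $\Lambda_j$ has rank $j$ and is the intersection of $\Lambda$ with a subspace.

Given $\Lambda_j$, activity provides a nonzero $\kappa_j\in\Lambda_j$ with $V_{\kappa_j}(I_*)\neq0$. Identify $\Lambda_j$ with $\mathbb Z^j$, and let $\Lambda_{j-1}$ be the kernel of

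$$l\mapsto l_1+Nl_2+\dots+N^{j-1}l_j$$

for an integer $N$. Every nonzero vector of this kernel has a coordinate of modulus at least $N$. For large $N$ we therefore have $\kappa_j\notin\Lambda_{j-1}$ and

$$|V_{\kappa_j}(I_*)|>\sum_{l\in\Lambda_{j-1}\setminus\{0\}}|V_{\kappa_j+l}(I_*)|.\tag{15}$$

Since $\Lambda_j/\Lambda_{j-1}\cong\mathbb Z$, there are vectors $k_1,\dots,k_d$ whose first $j$ form a basis of $\Lambda_j$ for each $j$. For flows, add $k_n=\Omega_*$. Let $e_1,\dots,e_n$ be the dual basis, and write $\phi=\sum_jx_je_j$. Define

$$R_j(x_1,\dots,x_j)=\sum_{k\in\Lambda_j\setminus\Lambda_{j-1}}V_k(I_*)e^{ik\cdot\phi},\qquad j\le d.$$

For flows, define also $R_n(x_1,\dots,x_n)=E(I_*,\phi)$.

Each $R_j$ is real analytic. We claim that it takes both signs as a function of $x_j$, whatever the values of $x_1,\dots,x_{j-1}$. For $j\le d$ it is periodic in $x_j$ with zero mean, and by (15) its Fourier coefficient of order $\kappa_j\cdot e_j$ is nonzero. For flows and $j=n$ the claim is Step 1, because $e_n$ is parallel to $\Omega_*$.

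We can thus choose $x_1^*,\dots,x_n^*$ successively, so that $x_j^*$ is an isolated zero at which $R_j(x_1^*,\dots,x_{j-1}^*,\cdot)$ changes sign. Next choose half-widths $\eta_n,\dots,\eta_1$ in this reverse order, each small enough given the earlier ones. This gives a box $\mathcal B=\prod_j[x_j^*-\eta_j,x_j^*+\eta_j]$ such that

$$R_j\ \text{has strictly opposite signs on the two faces }x_j=x_j^*\pm\eta_j,\qquad j=1,\dots,n.\tag{16}$$

*Step 3: approach to the periodic torus.* Let $\delta_j=\delta^{\,n+1-j}$, and let $\omega_1,\dots,\omega_n$ be independent, with $\omega_j$ uniform on $[\delta_j,2\delta_j]$. For small $\delta$, define a random action $I\in U$ near $I_*$ by

$$\Omega(I)=\Omega_*+\sum_j\omega_je_j .$$

Its distribution is absolutely continuous, so $I$ is almost surely Diophantine. Fix $j\le d$. By Eq. (4),

$$\omega_j\,e_j\cdot g(I,\phi)=\sum_{k\ne0}M_kV_k(I)e^{ik\cdot\phi},\qquad M_k=\frac{i\omega_j\,k\cdot e_j}{\Delta_k(I)} .$$

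For fixed $k$, the limit of $M_k$ as $\delta\to0$ is as follows.

- If $k\notin\Lambda$, then $\Delta_k$ has a nonzero limit, so $M_k\to0$.
- If $k\in\Lambda_{j-1}$, then $k\cdot e_j=0$, so $M_k=0$.
- If $k\in\Lambda_r\setminus\Lambda_{r-1}$ with $r\ge j$, then $\Delta_k=i\omega_r(k\cdot e_r)(1+O(\delta))$. So $M_k\to1$ if $r=j$, and $M_k\to0$ if $r>j$.

To control the large $k$, condition on all the $\omega_r$ with $r\ne j$. If $|M_k|>R\geq1$, then $\omega_j$ lies within $\pi\delta_j/R$ of a zero of $\Delta_k$. Only $O(|k|)$ zeros are this close to $[\delta_j,2\delta_j]$. Hence $\Pr(|M_k|>R)\le B|k|/R$ with $B$ independent of $\delta$, and (10) applies with $X_k=|M_k|$.

Split the series at $|k|=K$, and let first $\delta\to0$ and then $K\to\infty$. Since also $\omega_jA^{-1}\nabla\bar V\to0$, we obtain

$$\sup_\phi\big|\omega_j\,e_j\cdot A^{-1}v(I,\phi)-R_j\big|\to0\quad\text{in probability},\qquad j\le d.\tag{17}$$

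For flows, Eq. (14) shows in addition that $\Omega\cdot A^{-1}v\to R_n$ uniformly in $\phi$.

*Step 4: existence of a zero.* We now have $n$ components of $A^{-1}v$ that converge to $R_1,\dots,R_n$. With probability tending to one, they inherit the sign conditions (16). The Poincaré–Miranda theorem [14] states that $n$ continuous functions satisfying these conditions have a common zero in $\mathcal B$.

The components are taken along $e_1,\dots,e_n$ for maps and along $e_1,\dots,e_{n-1},\Omega(I)$ for flows. For small $\delta$ both families are bases, so $v=0$ at the common zero. Thus $I\in Z$ with positive probability, and $Z\cap U$ has positive measure.

**The border.** Suppose that, for a flow, $V(I,\cdot)$ is nonconstant for every $I\in\overline U$. The detuning adds $a\cdot A^{-1}\Omega$ to $E$. Call $a$ *marginal* if $E$ has a zero on $\overline U\times\mathbb T^n$ but takes both signs on no torus of $U$.

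At a marginal $a$, zero is an extreme value of $E(I,\cdot)$ for some $I\in\overline U$. There $\Omega(I)\neq0$, since otherwise $E(I,\cdot)$ would have zero mean. Moving $a$ anywhere into a small open half-ball makes $E$ take both signs on this torus, and hence on nearby tori of $U$. So the marginal set has no Lebesgue density point, and its measure is zero.

Combining Eqs. (11)–(14) with Steps 1–4, we arrive at our main result.

> **Theorem.** Let $H_0$ and $V$ be analytic, with $\det A\ne0$. Let $\rho_0$ have the form (8), and let $G$ be the limiting fidelity (11).
>
> (a) For a flow such that $E$ has no zero on $\overline U\times\mathbb T^n$, the decay is ballistic: $G(s)=0$ for $s\ge\max|A^{-1}\Omega|/\min|E|$.
>
> (b) Assume (P). For every map, and for every flow such that (1) holds on some torus of $U$, we have $G(s)\ge c\,s^{-n}$ for all $s\ge1$.
>
> (c) In the family $V+a\cdot I$, for almost every $a$ to which (b) applies, $G(s)\sim w(-a)(\int h)^2\,s^{-n}$ as $s\to\infty$, with $0<w(-a)<\infty$.
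>
> (d) For a flow satisfying (P), with $V$ nonconstant on every torus of $\overline U$, almost every $a$ falls under (a) or (b).

By Eq. (11), the lower bound in (b) holds for $F$ itself at all $\tau\ge\nu$, with $c$ independent of $\nu$. The law (c) holds for $F$ in the window $\nu\ll\tau\ll\nu^{n/(n+1)}$.

The law extends to the whole window $\nu\ll\tau\ll1$ in the sense of convergence in measure with respect to $a$. Indeed, let $|a|\le a_0$ and $\tau a_0\le1$. A nonzero term with $m\neq0$ in (9) then requires $|\tau v-2\pi m|<2$. This fixes $m$ and forces $|v|>\pi/\tau$. Integrating over $a$ first gives

$$\int_{|a|\le a_0}\big[F_a(\tau)-G_a(\tau/\nu)\big]\,da\le C\tau\,(\nu/\tau)^n .$$

**Packets narrow in action.** Finally, we show in what sense the single-torus criterion survives. Let $I_0\notin Z$ be Diophantine, and put $2r=\min_\phi|v(I_0,\phi)|$. Suppose that $U$ lies within a distance $\ell$ of $I_0$ and that $b^2\le C\ell^{-n}$.

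For $|k|\le K=c\,\ell^{-1/(n+2)}$ we have $|\Delta_k(I)|\ge\frac12\gamma|k|^{-n-1}$ on $U$. Hence the part of $v$ with $|k|\le K$ tends uniformly to $v(I_0,\cdot)$ as $\ell\to0$. By (10), the remainder exceeds $r/2$ with probability $O(\ell^{-n}e^{-\sigma K/2})$. For small $\ell$, therefore,

$$G(s)\le\Pr(|v|<r)\le\exp\big(-c\,\ell^{-1/(n+2)}\big),\qquad s\ge1/r.\tag{18}$$

In case (b), such a packet first loses almost all of its fidelity, as Ref. [8] predicts. The algebraic tail appears below the level (18).

## III. Analytical demonstration

Our first example is the twist map of Ref. [8]. It is Eq. (2) with $H_0=I^2/2$ and $V=\cos\alpha\cos\theta-\sin\alpha\cos I$. Equation (4) gives

$$v=\sin\alpha\sin I+\frac{\cos\alpha}{2\sin(I/2)}\cos(\phi-I/2).$$

This has a zero exactly when $2|\tan\alpha\,\sin I\,\sin(I/2)|\le1$. At $I=1$ we recover the critical value $\alpha_c\approx0.892$ of Ref. [8].

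Now add $\lambda/(2-\cos\theta)$ to $V$, with any $\lambda\ne0$. Condition (P) holds, so $G(s)\ge c/s$ for every $\alpha$ and every packet (8). The transition to a strictly ballistic decay disappears.

The second example is the rectangular billiard,

$$H_0=\tfrac12(\alpha_1I_1^2+\alpha_2I_2^2),\qquad V=\cos\beta\cos\theta_1\cos\theta_2+\sin\beta\,I_1I_2,$$

with positive $\alpha_j$ and $I_j$, and $0\le\beta<\pi/2$. Here

$$(A^{-1}v)_1\pm(A^{-1}v)_2=\frac{\Omega_2\pm\Omega_1}{\alpha_1\alpha_2}\sin\beta+\frac{\cos(\phi_1\pm\phi_2)}{\Omega_1\pm\Omega_2}\cos\beta .$$

So $v$ has a zero exactly when $\beta\le\beta_c$, where

$$\tan\beta_c=\frac{\alpha_1\alpha_2}{(\alpha_1I_1+\alpha_2I_2)^2},$$

as found in Ref. [8]. On the other hand, $E=\cos\beta\cos\phi_1\cos\phi_2+2I_1I_2\sin\beta$, and the border (1) is

$$\tan\beta_E=\frac1{2I_1I_2}\ \ge\ 2\tan\beta_c.\tag{19}$$

For a packet, each critical value is to be maximized over $U$.

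Once $\lambda V^\circ$ is added to $V$, the border lies at $\beta_E+O(\lambda)$, however small $\lambda\neq0$ is. Reference [8] takes $\alpha_1=(\sqrt5+1)/2$ and $\alpha_2=1$, with a narrow packet centered at $I_1=I_2=1$. At this point $\beta_c\approx0.232$ and $\beta_E\approx0.464$. The value $\beta=0.3$, which is ballistic in that model, thus acquires an algebraic tail.

The last example shows that the tail need not be exponentially small when the packet contains a low-order resonance. Consider the detuned kicked rotor, given by Eq. (2) with $H_0=I^2/2$ and $V=\lambda\cos q\theta+aI$. On each torus $g$ has an arcsine distribution, so

$$w(-a)=\frac1\pi\int b(I)^2\Big[\frac{\lambda^2q^2}{4\sin^2(qI/2)}-a^2\Big]^{-1/2}dI,$$

where the integral runs over the set on which the bracket is positive. Near each resonance, substitute $u=2a\sin(qI/2)/(\lambda q)$ and use $\int_{-1}^1|u|(1-u^2)^{-1/2}du=2$. For continuous $b$ this gives

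$$\lim_{|a|\to\infty}a^2\,w(-a)=\frac{2|\lambda|}{\pi}\sum_{p\in\mathbb Z}b(2\pi p/q)^2 .$$

A large frequency shift therefore reduces the amplitude only as $a^{-2}$.

## IV. Conclusions and outlook

We have proved a scaling limit for the classical fidelity of integrable systems and located the border between algebraic and ballistic decay for generic perturbations. An echo requires $n$ frequencies to be matched. Near periodic tori, resonances match $n-1$ of them for a flow and all $n$ for a map. The remaining condition for a flow is the energy balance (1). The border of Ref. [8] is exact for the two integrable models treated there, but it is unstable under arbitrarily small changes in the shape of the perturbation.

Several questions remain open. We take $\epsilon\to0$ first and give no rate, so we do not know how small $\epsilon$ must be for a weak tail to be visible. The exact asymptotics is proved for almost every detuning only, and the behavior on the border itself is not determined. The reference dynamics must be integrable, which excludes the rotor with finite kick strength of Ref. [8]. It would also be interesting to know how much of the tail survives quantization, since it is carried by thin sets of tori that may contain no quantized action.

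## Appendix A: Asymptotic behavior

Suppose that the vectors $k$ with $V_k\not\equiv0$ span $\mathbb R^n$. We show that Eq. (7) then holds for all times, for any $\rho_0$ as in Eq. (3):

$$\lim_{\epsilon\to0}\ \sup_{t\ge0}|f_\epsilon(t)-F(\epsilon t)|=0,\qquad F(\infty)=F_\infty:=\int\frac{dI}{(2\pi)^n}\Big(\int\rho_0\,d\theta\Big)^2.\tag{A1}$$

We use the KAM theorem with smooth dependence on the torus, due to Pöschel [15] for flows and to Shang [16] for maps, in the following form. Let $D_0\subset D$ be a sufficiently small closed ball and let $\eta>0$. For small $\epsilon$ there is an embedding $\Xi_\epsilon$ of $D_0\times\mathbb T^n$, with $\|\Xi_\epsilon-\mathrm{id}\|_{C^2}\le C_\eta\epsilon$, such that

$$\Phi_\epsilon^t\,\Xi_\epsilon(I,\theta)=\Xi_\epsilon(I,\theta+t\Omega(I))$$

for all $t$ and all $I\in D_0$ outside a set of measure less than $\eta$.

By a partition of unity in the integral (3), we may work in the interior of one such ball. Define $v_\epsilon$ by $\Omega\circ\Xi_\epsilon^{-1}=\Omega+\epsilon v_\epsilon$. The functions $v_\epsilon$ are bounded in $C^2$. Outside a set of points of measure $O(\eta)$, Eq. (5) holds uniformly for *all* $t$ with $v_\epsilon$ in place of $v$.

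Take a sequence with $\epsilon\to0$ and $\epsilon t\to\infty$. Along a subsequence, $v_\epsilon\to\tilde v$ in $C^1$. Consider a point with Diophantine action that is outside the exceptional set for infinitely many of these $\epsilon$. Comparing the two forms of (5) gives $\tau(\tilde v-v)\in2\pi\mathbb Z^n$ for all $\tau\in[0,1]$, so $\tilde v=v$ at this point. By Fatou's lemma, $\tilde v=v$ outside a set of measure $O(\eta)$. Their $\phi$-gradients also agree almost everywhere on the set where they coincide.

Let $l\ne0$ be an integer vector. By the spanning assumption and Eq. (4), $l\cdot v(I,\cdot)$ is a nonconstant analytic function for almost every $I$. Hence $\partial_\phi(l\cdot\tilde v)\ne0$ outside a set of measure $O(\eta)$.

By approximation in $L^2$, we may take $\rho_0=\sum_j\hat\rho_j(I)e^{ij\cdot\theta}$ to be a finite sum with smooth, compactly supported coefficients. Then

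$$f_\epsilon(t)=\sum_{j,l}\int dI\,d\phi\;\hat\rho_j^{\,*}\hat\rho_l\,e^{i(l-j)\cdot(\phi-t\Omega)}\,e^{-i\epsilon t\,l\cdot v_\epsilon}+O(\eta)+o(1).$$

There are three kinds of terms.

- If $j\ne l$, the phase has $I$-gradient $-t[A(l-j)+O(\epsilon)]$. One integration by parts shows that the term is $O(1/t)$.
- If $j=l\ne0$, insert a smooth cutoff supported where $\partial_\phi(l\cdot\tilde v)\ne0$, at a cost $O(\eta)$. One integration by parts in $\phi$ then gives $O(1/(\epsilon t))$.
- The term $j=l=0$ equals $F_\infty$.

Since $\eta$ and the sequence were arbitrary, $f_\epsilon(t)\to F_\infty$ whenever $\epsilon\to0$ and $\epsilon t\to\infty$.

By Eq. (7), any sequence $\tau\to\infty$ can be paired with $\epsilon\to0$ so that $f_\epsilon(\tau/\epsilon)-F(\tau)\to0$. Hence $F(\tau)\to F_\infty$ as well. Thus $f_\epsilon(t)-F(\epsilon t)\to0$ along every sequence with $\epsilon\to0$, whether $\epsilon t$ stays bounded or diverges. This proves (A1).
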